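\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[top=3cm,bottom=3cm,right=2.5cm,left=2.5cm]{geometry}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\RP}{\mathbb{RP}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\supp}{supp}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem*{rem}{Remark}

\title{Common fixed points and the $L^q$ spectrum of stationary measures for M\"obius iterated function systems}
\author{Claude}
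\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Usuki proved that the $L^q$ spectrum of a stationary measure for a strongly Diophantine M\"obius iterated function system either has its expected value for all $q>1$, or is a linear function $\alpha q$ for large $q$. He asked which case occurs and what $\alpha$ is. We answer both questions. For every Diophantine system, with exact overlaps allowed, the spectrum is $\min\{\wh\tau(q),q-1,\alpha_*q\}$. Here $\wh\tau$ is the spectrum of the random walk on the group and $\alpha_*$ is the least critical exponent of the stabilizer of a point. In particular, the second case of Usuki's theorem is always caused by an exact common fixed point. We also prove that the dichotomy itself needs separation only inside linear subsystems. For example, it holds with no Diophantine condition when the matrices freely generate a free group.
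\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Background on the $L^q$ spectrum of stationary measures}

Let $\nu$ be a probability measure on a bounded interval or on $\RP^1$, and let $\D_m$ be the dyadic partition of generation $m$. For $q>1$, the \emph{$L^q$ spectrum} of $\nu$ is
\[
\tau(q)=\liminf_{m\to\infty}\Big(-\frac1m\log\|\nu^{(m)}\|_q^q\Big),\qquad \|\nu^{(m)}\|_q^q=\sum_{I\in\D_m}\nu(I)^q,
\]
with logarithms to base $2$. The function $\tau$ is concave and $0\le\tau(q)\le q-1$. The ratio $\tau(q)/q$ is non-decreasing, and its limit $\alpha_\infty$ is the \emph{Frostman exponent} of $\nu$.

For exponentially separated self-similar measures, Hochman \cite{Hoc14} computed the Hausdorff dimension and Shmerkin \cite{Shm19} computed the $L^q$ spectrum. Exponential separation is strictly stronger than the absence of exact overlaps \cite{Bak21,BK21}. For the Hausdorff dimension of self-similar measures on the line, it was recently removed in \cite{OAI26} and by Kittle and Kogler \cite{KK26}.

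Hochman and Solomyak \cite{HS17} carried Hochman's theorem over to the action of $\SL_2(\R)$ on $\RP^1$. Usuki \cite{Usu25} discovered that Shmerkin's formula can fail for this action, and described the possible shapes of the spectrum. Our aim is to find the formula that replaces it.

\subsection{M\"obius IFSs and the main problem}

Put $G=\SL_2(\R)$. Throughout, $\A=\{A_i\}_{i\in\I}$ is a finite family in $G$ with $|\I|\ge2$, and $(p_i)_{i\in\I}$ is a probability vector with positive entries. For a word $w=w_1\cdots w_n$, let $A_w=A_{w_1}\cdots A_{w_n}$ and $p_w=p_{w_1}\cdots p_{w_n}$. We always assume that $\A$ is \emph{uniformly hyperbolic}: there are $c>0$ and $r>1$ with $\|A_w\|\ge cr^{|w|}$ for all $w$. By \cite{ABY10}, this covers every iterated function system (IFS) of orientation preserving M\"obius contractions of an interval. We write $K\subset\RP^1$ for the attractor, $\mu=\sum_ip_i\delta_{A_i}$, and $\nu=\sum_ip_iA_i\nu$ for the stationary measure on $K$. From now on $\tau$ and $\alpha_\infty$ refer to this measure.

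\begin{dfn}
The family $\A$ is \emph{Diophantine} if there is $c>0$ such that, for all $n$ and all $w,w'\in\I^n$ with $A_w\ne A_{w'}$, we have $\|A_w-A_{w'}\|\ge c^n$. It is \emph{strongly Diophantine} if, in addition, distinct words of the same length give distinct matrices.
\end{dfn}

Using a left-invariant Riemannian metric instead of the norm gives the same notions. Families with algebraic entries are Diophantine \cite{HS17}. Let $\wt\tau(q)$ be the zero of the pressure function $s\mapsto\lim_n\frac1n\log\sum_{w\in\I^n}p_w^q\|A_w\|^{2s}$.

\begin{thm}[{\cite[Theorem 1.8]{Usu25}}]\label{thm:usuki}
Suppose that $\A$ is strongly Diophantine and that $K$ has more than one point. Then exactly one of the following holds.
\begin{enumerate}
\item[(I)] $\tau(q)=\min\{\wt\tau(q),q-1\}$ for all $q>1$.
\item[(II)] For some $q_0>1$ and $0<\alpha<1$, this equality holds for $1<q<q_0$, and $\tau(q)=\alpha q$ for $q\ge q_0$.
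\end{enumerate}
\end{thm}

Usuki obtained case (II) by putting most of the weight on two maps with a common fixed point. The first two questions below are raised in the remarks following his theorem.

\begin{prob}\label{prob}
Which case occurs for a given system? What are $\alpha$ and $q_0$? How much of the Diophantine assumption is needed?
\end{prob}

In case (II) we have $\alpha=\alpha_\infty$. For strongly irreducible proximal random products, Rush \cite{Rus26} expressed $\alpha_\infty$ through large deviation rates for the event that a product points into an exponentially small ball. Those rates still depend on all the approximate overlaps of the system. The formula below involves only exact coincidences.

\subsection{The main theorem}

We introduce two critical exponents. For $q>1$ and $x\in K$, let
\begin{align*}
\wh\tau(q)&=\sup\Big\{s:\ \sum_{n\ge1}\sum_{g\in G}\mu^{*n}(g)^q\|g\|^{2s}<\infty\Big\},\\
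\alpha(x)&=\sup\Big\{s:\ \sum_{w:\,A_wx=x}p_w\|A_w\|^{2s}<\infty\Big\},\qquad \alpha_*=\inf_{x\in K}\alpha(x).
\end{align*}
If distinct words of the same length give distinct matrices, then $\wh\tau=\wt\tau$. The number $\alpha(x)$ is infinite unless $x$ is one of the countably many attracting fixed points of the products $A_w$.

\begin{thm}[The main theorem]\label{thm:main}
If $\A$ is Diophantine, then
\begin{equation}\label{eq:main}
\tau(q)=\min\{\wh\tau(q),\ q-1,\ \alpha_*q\}\qquad\text{for all }q>1.
\end{equation}
Moreover, if $\tau(q)<\min\{\wh\tau(q),q-1\}$ for some $q$, then $\alpha_\infty=\alpha_*=\alpha(x)$ for some $x\in K$.
\end{thm}

This settles the first two questions of Problem \ref{prob}.

\begin{cor}\label{cor:main}
In the setting of Theorem \ref{thm:usuki}, put $\wt\alpha=\lim_{q\to\infty}\wt\tau(q)/q$. Then $\alpha_\infty=\min\{1,\wt\alpha,\alpha_*\}$, and case (II) occurs if and only if $\alpha(x)<\min\{1,\wt\alpha\}$ for some $x\in K$. In that case $\alpha=\alpha_*$, the number $q_0$ is the unique solution of $\min\{\wt\tau(q),q-1\}=\alpha_*q$, and $\alpha_*$ is attained at a common attracting fixed point of two non-commuting products. If there is no such common fixed point, then case (I) holds for every probability vector.
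\end{cor}

We turn to the third question. The inverse family $\{A_i^{-1}\}$ is also uniformly hyperbolic. Let $K^-$ be its attractor, and let $\alpha_\infty^-$ be the Frostman exponent of its stationary measure with the same weights. If a point $\xi\in K^-$ is moved to infinity, the products fixing $\xi$ become affine contractions. We call them a \emph{linear subsystem}.

\begin{dfn}\label{dfn:lin}
The \emph{linear subsystems of $\A$ are separated} if for every $\xi\in K^-$ there is $c>0$ such that the following holds for infinitely many $n$. Whenever $|w|=|w'|\le n$ and the matrices $A_w\ne A_{w'}$ preserve the line $\xi$ with the same eigenvalue, we have $\|A_w-A_{w'}\|\ge c^n$.
\end{dfn}

Every Diophantine family has this property. Two matrices as in the definition do not commute, generate a solvable group, and differ by a unipotent element. So the condition is vacuous if the group generated by $\A$ is free or has no parabolic element.

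\begin{thm}[Without the Diophantine condition]\label{thm:nosep}
Let $\A$ be any uniformly hyperbolic family.
\begin{enumerate}
\item[(i)] If the linear subsystems of $\A$ are separated, then
\[
\tau(q)=\min\{\wh\tau(q),\ q-1,\ \alpha_\infty q\}\qquad\text{for all }q>1.
\]
\item[(ii)] If $\alpha_\infty<\alpha_\infty^-$, then the conclusions of Theorem \ref{thm:main} hold with no separation assumption.
\end{enumerate}
\end{thm}

When $\wh\tau=\wt\tau$, part (i) is the alternative of Theorem \ref{thm:usuki}. Thus that alternative holds whenever $\A$ freely generates a free group, however close its products come to one another.

\begin{rem}
It is natural to expect \eqref{eq:main} for every uniformly hyperbolic family, and we do not prove this. Our argument leaves two situations open, both non-Diophantine. One is a linear subsystem that is not separated; in particular we do not remove separation from Shmerkin's theorem. The other is a minimizing invariant measure (see below) whose projections to $K$ and $K^-$ both have dimension zero.
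\end{rem}

\subsection{About the proof: invariant measures and self-improving separation}

We first show that $\tau(q)$ is the minimum of a functional over ergodic measures on $\I^\Z$. A minimizing measure projects to $K$ and to $K^-$, with dimensions $d$ and $d^-$. The point of passing to this measure is that its estimates hold at all scales at once. So they can be applied to points or matrices that are distinct but arbitrarily close.

The rest consists of two iterations. In each, the length of the words is multiplied by $4$ at every step, while the logarithm of the relevant separation grows more slowly. Any positive initial separation therefore becomes exponential separation.

If $d=0$, three typical points share many itineraries, and pulling them back produces many typical points. Unless the typical points are finite in number, iteration contradicts $d=0$. This yields an atom, and hence an exact common fixed point.

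If $d>0$ and $\tau(q)<\min\{\wh\tau(q),q-1\}$, we find an element close to the identity that approximately preserves the projected measure. When $d^->0$, its conjugates by typical words form a much larger set of such elements. Iteration contradicts Usuki's $L^q$ norm flattening theorem. When $d^-=0$, the first iteration, applied to the inverse family, places us in a linear subsystem.

Several ingredients come from earlier work. The flattening theorem rests on Shmerkin's inverse theorem \cite{Shm19}. The quantity $d$ comes from the projection entropy of Feng and Hu \cite{FH09}. Jordan and Rapaport \cite{JR21} deduced results on ergodic measures from $L^q$ spectra, and we go in the opposite direction. The construction of the minimizer follows Misiurewicz \cite{Mis76}. The sets in Section \ref{sec:pos} are measure analogues of the symmetry sets of additive combinatorics; see \cite{Mur19}.

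\subsection{Organization of the paper}

Section \ref{sec:pre} collects the tools. Section \ref{sec:ex} computes $\alpha_*$ for Usuki's examples. The variational principle is proved in Section \ref{sec:var}, and the two iterations are carried out in Sections \ref{sec:zero} and \ref{sec:pos}. Section \ref{sec:end} combines them.

\subsection{Notation}

For $x\in\RP^1$, let $\hat x$ be a unit vector on the line $x$. We use the metric $\dist(x,y)=|\det(\hat x,\hat y)|$ and write $B(x,r)$ for its closed balls. Distances between matrices are measured in the operator norm. A set is \emph{$r$-separated} if its points are at mutual distance at least $r$. For finite measures, $|\rho|$ is the total mass and $\rho\wedge\rho'$ is the largest measure below both. Implied constants may depend on all the data that have been fixed, but not on word lengths or scales.

\section{Preliminaries}\label{sec:pre}

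\subsection{Geometry of the action}

For $g\in G$ we have
\begin{equation}\label{eq:dist}
\dist(gx,gy)=\frac{\dist(x,y)}{\|g\hat x\|\,\|g\hat y\|},
\end{equation}
so $g$ is $\|g\|^2$-Lipschitz. Choose orthonormal bases $u_g^\pm$ and $v_g^\pm$ with $gu_g^\pm=\|g\|^{\pm1}v_g^\pm$. By \cite[Corollary 2.3]{Usu25}, $\|A_w\hat x\|=\Theta(\|A_w\|)$ for $x\in K$, and the same holds for the inverse family. Hence $\|A_{ww'}\|=\Theta(\|A_w\|\|A_{w'}\|)$, and \eqref{eq:dist} gives
\begin{equation}\label{eq:sing}
A_wK\subset B\big(v^+_{A_w},O(\|A_w\|^{-2})\big),\qquad A_w^{-1}K^-\subset B\big(u^-_{A_w},O(\|A_w\|^{-2})\big).
\end{equation}

For a $2\times2$ matrix $M$, let $M^\circ$ be its traceless part, and put $Q_M(x)=\det(\hat x,M\hat x)$.

\begin{lem}\label{lem:quad}
Let $\gamma,g\in G$, and let $V$ be a traceless matrix of norm $1$.
\begin{enumerate}
\item[(i)] $\min_\pm\|\gamma\mp1\|\le2\|\gamma^\circ\|$.
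\item[(ii)] If $x_1,x_2,x_3$ are $\varepsilon$-separated, then $\|\gamma^\circ\|=O\big(\varepsilon^{-2}\|\gamma\|\max_i\dist(\gamma x_i,x_i)\big)$.
\item[(iii)] The set $\{|Q_V|<\varepsilon\}$ is covered by two balls of radius $O(\sqrt\varepsilon)$.
\item[(iv)] $g^{-1}Vg=\pm\|g\|^2Q_V(v_g^+)\,u_g^-(u_g^+)^T+O(1)$.
\end{enumerate}
\end{lem}

\begin{proof}
Write $\gamma=t+\gamma^\circ$. Then $t^2+\det\gamma^\circ=1$, so $(|t|-1)^2\le|t^2-1|\le\|\gamma^\circ\|^2$. This is (i).

The map $V\mapsto Q_V$ is a linear isomorphism from traceless matrices to binary quadratic forms, and $Q_\gamma=Q_{\gamma^\circ}$. Part (ii) follows from $|Q_\gamma(x)|\le\|\gamma\|\dist(\gamma x,x)$ and the interpolation formula
\[
Q_\gamma(x)=\sum_iQ_\gamma(x_i)\prod_{j\ne i}\frac{\det(\hat x,\hat x_j)}{\det(\hat x_i,\hat x_j)}.
\]
In the angular coordinate, $Q_V=b_0+b_1\cos(2\theta-\theta_0)$ with $|b_0|+|b_1|=\Theta(1)$, which gives (iii). For (iv), expand $g$ and $g^{-1}$ in the singular bases and use $\langle v_g^-,Vv_g^+\rangle=\pm Q_V(v_g^+)$.
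\end{proof}

\subsection{The upper bounds}

\begin{lem}\label{lem:upper}
We have $\tau(q)\le\min\{\wh\tau(q),q-1,\alpha_\infty q\}$ and $\alpha_\infty\le\alpha_*$. The function $\wh\tau$ is continuous on $(1,\infty)$.
\end{lem}

\begin{proof}
Let $G_m=\{g\in G:2^m\le\|g\|^2<2^{m+1}\}$. Only $O(m+1)$ lengths $n$ give products in $G_m$, and each such product $g$ has $\diam gK=O(2^{-m})$. Since $\nu=\sum_g\mu^{*n}(g)\,g\nu$, for every $n$ and $x\in K$ we get
\[
\sum_{g\in G_m}\mu^{*n}(g)^q=O(\|\nu^{(m)}\|_q^q),\qquad \sum_{g\in G_m,\ gx=x}\mu^{*n}(g)=O(\|\nu^{(m)}\|_q).
\]
Summing over $n$ and $m$ gives $\tau(q)\le\wh\tau(q)$ and $\tau(q)/q\le\alpha(x)$. The other bounds hold for every measure. Finally, $\wh\tau$ is concave by H\"older's inequality, and it is finite because $\mu^{*n}(A_i^n)\ge p_i^n$.
\end{proof}

\subsection{The $L^q$ norm flattening theorem}

Usuki fixes an open neighborhood $U_1$ of $K$ with $\overline{U_1}\ne\RP^1$, and a left-invariant Riemannian metric on $G$. For a measure $\theta$ on $G$, he defines $\|\theta^{(m)}\|_q$ using dyadic-like partitions whose cells have diameter and inradius $\Theta(2^{-m})$. Write $\theta.\nu=\int g\nu\,d\theta(g)$. The next result assumes no separation.

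\begin{thm}[{\cite[Theorem 1.12]{Usu25}}]\label{thm:flat}
Suppose that $\tau$ is differentiable at $q>1$, that $\tau(q)<q-1$, and that $q\tau'(q)-\tau(q)>0$. For every $\varsigma>0$ there is $\varepsilon>0$ such that, for all $C,L>1$ and all sufficiently large $m$, the following holds. Let $r\in\N$, and let $\theta$ be a probability measure on $G$ whose support has Riemannian diameter at most $L$. Assume that $C^{-1}2^r\le\|g\|^2\le C2^r$ and $u_g^-\notin U_1$ for all $g\in\supp\theta$. If $\|\theta^{(m)}\|_q^q\le2^{-\varsigma m}$, then $\|(\theta.\nu)^{(m+r)}\|_q^q\le2^{-(\tau(q)+\varepsilon)m}$.
\end{thm}

\begin{cor}\label{cor:flat}
There is a compact neighborhood $\mathcal O$ of $1$ in $G$ with the following property. For $q$ as above and $\varsigma>0$, there is $\varepsilon>0$ such that, for large $m$, the uniform measure $\theta$ on any $2^{-m}$-separated subset of $\mathcal O$ with at least $2^{\varsigma m}$ elements satisfies $\|(\theta.\nu)^{(m)}\|_q^q\le2^{-(\tau(q)+\varepsilon)m}$.
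\end{cor}

\begin{proof}
Fix $g_*$ with $\|g_*\|>1$ and $u^-_{g_*}\notin\overline{U_1}$. Choose $\mathcal O$ so that $u_g^-\notin U_1$ on $g_*\mathcal O$. The translate $g_*\theta$ has $\|(g_*\theta)^{(m)}\|_q^q=O(2^{-(q-1)\varsigma m})$. Apply Theorem \ref{thm:flat} to it with $r=1$, and use that $g_*$ is bi-Lipschitz on $\RP^1$.
\end{proof}

\subsection{Conditional entropy}

Let $Y$ be a compact metric space, and let $(i,y)$ be a random point of $\I\times Y$. By Gibbs' inequality and the density of continuous functions,
\begin{equation}\label{eq:kernel}
H(i\mid y)=\inf_\kappa\mathbb E[-\log\kappa(i,y)].
\end{equation}
The infimum is over \emph{kernels}, that is, continuous functions $\kappa>0$ with $\sum_i\kappa(i,y)=1$. Thus conditional entropy is a concave and upper semicontinuous function of the joint law. If $y$ includes a symbolic sequence, we may restrict to kernels that depend on finitely many of its letters.

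\section{Stabilizer exponents and an example}\label{sec:ex}

Let $R_x$ be the set of non-empty words $w$ such that $A_wx=x$ and no proper non-empty prefix of $w$ fixes $x$. Every word fixing $x\in K$ is a unique concatenation of words of $R_x$. On such words the spectral radius $\varrho(A_w)=\|A_w\hat x\|$ is multiplicative and comparable to $\|A_w\|$. Summing a geometric series gives
\begin{equation}\label{eq:return}
\alpha(x)=\sup\Big\{s:\ \sum_{w\in R_x}p_w\,\varrho(A_w)^{2s}<1\Big\}.
\end{equation}

Consider Solomyak's system \cite{Sol24} on $J=[0,2t/3]$:
\[
\varphi_1(x)=\frac{x}{4x+4},\qquad\varphi_2(x)=\frac x4,\qquad\varphi_3(x)=\frac x4+\frac t2.
\]
It is strongly Diophantine for $t\in9\N$, by \cite[Section 3.2]{Usu25}. Put $s_0=-\frac12\log(1-p_3)$ and $D=1+8t/9$.

\begin{prop}
Let $t\in9\N$ and suppose that $\vartheta:=p_3(4D^2)^{s_0}<1$; for instance, $t=9$ and $p_3\le1/4$. Then $\alpha_*=s_0$. Hence, by Theorem \ref{thm:main}, $\tau(q)=\min\{\wt\tau(q),q-1,s_0q\}$.
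\end{prop}

\begin{proof}
We have $R_0=\{1,2\}$, so $\alpha(0)=s_0$ by \eqref{eq:return}. For $v\in\{1,2\}^k$ we have $\varphi_v(z)=z/(4^k+bz)$ with $0\le b\le\frac434^k$. Therefore, on $J$,
\begin{equation}\label{eq:ex}
4^{-k}D^{-1}z\le\varphi_v(z)\le4^{-k}z,\qquad\varphi_v'(z)\ge4^{-k}D^{-2}.
\end{equation}
Give a word $w$ the weight $p_w\sup_J(\varphi_w')^{-s_0}$. This is submultiplicative and comparable to $p_w\|A_w\|^{2s_0}$.

The interval $\varphi_3(J)$ is disjoint from $\varphi_1(J)\cup\varphi_2(J)$. So, for a given $y$, the words $v$ in the letters $1,2$ with $y\in\varphi_{v3}(J)$ form a prefix-free set. As $(p_1+p_2)4^{s_0}=1$, the corresponding words $v3$ have total weight at most $\vartheta$.

Now let $x\ne0$, and write a word fixing $x$ as $(v_13)\cdots(v_k3)v$, with $v_j$ and $v$ in the letters $1,2$. Once the first $k$ blocks are chosen, $\varphi_v(x)$ is determined. By \eqref{eq:ex}, $v$ then has $O(1)$ possible lengths and total weight $O(1)$. The series defining $\alpha(x)$ is thus $O(\sum_k\vartheta^k)$ at $s=s_0$, and $\alpha(x)\ge s_0$.
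\end{proof}

\section{Proof of the variational principle}\label{sec:var}

\subsection{Invariant measures}

Let $\sigma$ be the shift on $\Sigma=\I^\Z$, and write $\omega(n,N]=\omega_{n+1}\cdots\omega_N$. For any $x\in K$ and $\xi\in K^-$, put
\[
X_n=\lim_{N\to\infty}A_{\omega(n,N]}x\in K,\qquad\xi_n=\lim_{j\to-\infty}A_{\omega(j,n]}^{-1}\xi\in K^-.
\]
These are continuous functions of $\omega$, with $X_n=A_{\omega(n,N]}X_N$ and $\xi_n=A_{\omega(n,N]}\xi_N$. The function $\psi=2\log\|A_{\omega_1}\hat X_1\|$ satisfies
\[
\sum_{n\le j<N}\psi\circ\sigma^j=\log\|A_{\omega(n,N]}\|^2+O(1).
\]

For a $\sigma$-invariant probability measure $P$, define
\begin{gather*}
h=H(\omega_1\mid\omega_{\le0})=H(\omega_1\mid\omega_{\ge2}),\qquad f=H(\omega_1\mid\omega_{\le0},X_0),\\
\ell=-\int\log p_{\omega_1}\,dP,\qquad\chi=\int\psi\,dP>0,\qquad d=\frac{h-f}\chi\ge0,\qquad a=\frac{\ell-f}\chi.
\end{gather*}
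For ergodic $P$, the number $d$ is the dimension of the law of $X_0$ \cite{FH09}. We will prove the estimates we need directly.

By \emph{reversal} we mean replacing $(\omega_j)$ by $(\omega_{1-j})$ and $\A$ by its inverse family. Reversal interchanges $X_0$ and $\xi_0$, and preserves $h$, $\ell$ and $\chi$. Let $d^-$ and $a^-$ be the reversed values of $d$ and $a$. Then
\begin{equation}\label{eq:ad}
a-d=(\ell-h)/\chi=a^--d^-.
\end{equation}

\begin{prop}[The variational principle]\label{prop:var}
For every $q>1$, we have $\tau(q)=\min\{qa-d:P\text{ ergodic}\}$.
\end{prop}

An ergodic measure attaining the minimum is called a \emph{minimizer} for $q$. For such a measure, the line $q'\mapsto q'a-d$ touches the graph of $\tau$ from above at $q$. So if $\tau$ is differentiable at $q$, then
\begin{equation}\label{eq:tangent}
a=\tau'(q),\qquad d=q\tau'(q)-\tau(q).
\end{equation}

\subsection{Typical words}

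Let $P$ be ergodic. Given a Borel set $\Omega\subset\Sigma$ and $0\le n<N$, put
\[
W_{n,N}=\{\omega(n,N]:\omega\in\Omega\},\qquad\lambda_n=X_n(P|_\Omega),\qquad E_n=\supp\lambda_n.
\]
For $w\in W_{n,N}$, let $\lambda^w=X_N(P|_{\Omega\cap\{\omega(n,N]=w\}})$. The times $n,N$ will be clear from the context. Note that
\[
\lambda_N=\sum_w\lambda^w,\qquad\lambda_n=\sum_wA_w\lambda^w.
\]

\begin{lem}\label{lem:typ}
Every set of positive measure contains a set $\Omega$ of positive measure for which the following hold as $N\to\infty$. Here $k=N-n$, and the errors are uniform in all the other variables.
\begin{enumerate}
\item[(i)] For $w\in W_{n,N}$, we have $\|A_w\|^2=2^{\chi k+o(N)}$ and $p_w=2^{-\ell k+o(N)}$.
\item[(ii)] For $y\in\RP^1$ and $0\le t\le\chi k$,
\begin{align*}
\#\{w\in W_{n,N}:\dist(y,A_wK)\le2^{-t}\}&\le2^{hk-dt+o(N)},\\
\#\{w\in W_{n,N}:\dist(y,A_w^{-1}K^-)\le2^{-t}\}&\le2^{hk-d^-t+o(N)}.
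\end{align*}
In particular $|W_{n,N}|\le2^{hk+o(N)}$.
\item[(iii)] For $w\in W_{n,N}$, we have $\lambda^w\le2^{-hk+o(N)}\lambda_N$ and $A_w\lambda^w\le2^{-fk+o(N)}\lambda_n$.
\end{enumerate}
\end{lem}

We call such a set $\Omega$ \emph{typical}.

\begin{proof}
For each $r\in\N$, use \eqref{eq:kernel} to choose two kernels for $\omega_1$. The first, $\kappa_r$, depends on $X_0$ and on the preceding $L_r$ letters, and has $\mathbb E[-\log\kappa_r]\le f+1/r$. The second, $\kappa_r'$, depends only on these letters, and has $\mathbb E[-\log\kappa_r']\le h+1/r$. Choose such kernels for the reversed system too.

Consider the countable family consisting of the logarithms of these kernels, the functions $\psi$ and $\log p_{\omega_1}$, and the information functions $-\log P(\omega_1\mid\omega_{\ge2})$ and $-\log P(\omega_1\mid\omega_{\le0},X_0)$. By the theorems of Birkhoff and Egorov, we can choose $\Omega$ so that each member $F$ satisfies
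\[
\sum_{n\le j<N}F\circ\sigma^j=k\int F\,dP+o(N)\quad\text{uniformly on }\Omega.
\]
This gives (i).

For (ii), fix $r$ and put $k_1=\lfloor t/\chi\rfloor$. Define a probability measure $\pi_y$ on $\I^k$ by choosing letters successively. The first $L_r$ letters are uniform. After that, $w_{j+1}$ is chosen with the kernel $\kappa_r$ at the point $A_{w_1\cdots w_j}^{-1}y$ if $j<k_1$, and with $\kappa_r'$ otherwise. Suppose that $w=\omega(n,N]$ with $\omega\in\Omega$, and that $\dist(y,A_wK)\le2^{-t}$. Then $\dist(y,X_n)\le2^{-t+o(N)}$, so
\[
\dist(A_{w_1\cdots w_j}^{-1}y,X_{n+j})\le2^{\chi j-t+o(N)}.
\]
This is at most $2^{-\sqrt N}$ for all but $o(N)$ of the indices $j<k_1$. Since $\log\kappa_r$ is uniformly continuous,
\[
-\log\pi_y(w)\le fk_1+h(k-k_1)+k/r+o(N)=hk-dt+k/r+o(N).
\]
As $\pi_y$ has mass one and $r$ is arbitrary, the first bound follows. The second is proved in the same way, reading words from right to left.

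For (iii), let $\lambda$ be the law of $X_0$. For $j\ge n$, the pairs $(\omega_{\le j},X_j)$ and $(\omega_{\le j},X_n)$ determine each other. So the chain rule gives, almost everywhere on $\Omega$,
\[
P\big(\omega(n,N]\mid\omega_{>N}\big)=2^{-hk+o(N)},\qquad P\big(\omega(n,N]\mid\omega_{\le n},X_n\big)=2^{-fk+o(N)}.
\]
Integrating, we obtain (iii) with $\lambda$ in place of $\lambda_N$ and $\lambda_n$.

Everything proved so far persists when $\Omega$ shrinks. It remains to shrink it so that, for each $n$, the density $d\lambda_n/d\lambda$ takes no value in $(0,\varepsilon_n)$. Here $\varepsilon_n=P(\Omega)/(4(n+1)^2)$ is defined using the present $\Omega$. Go through the integers $n\ge0$ in an order that visits each infinitely often. At a visit to $n$, delete those $\omega$ for which the current density at $X_n$ lies in $(0,\varepsilon_n)$. For fixed $n$, the deleted sets of values of $X_n$ are disjoint modulo $\lambda$, so all visits to $n$ remove mass at most $\varepsilon_n$. The limit set therefore has positive measure. Its densities are decreasing limits of functions with values in $\{0\}\cup[\varepsilon_n,1]$, as required.
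\end{proof}

\begin{lem}\label{lem:E}
Let $\Omega$ be typical.
\begin{enumerate}
\item[(i)] For every $x\in E_n$, at least $2^{f(N-n)-o(N)}$ words $w\in W_{n,N}$ satisfy $A_w^{-1}x\in E_N$.
\item[(ii)] For $x\in E_n$, $y\in\RP^1$ and $m\ge0$,
\[
\nu(B(x,2^{-m}))\ge2^{-am-o(n+m)},\qquad\lambda_n(B(y,2^{-m}))\le2^{-dm+o(n+m)}.
\]
Every $2^{-m}$-separated subset of $E_n$ has at most $2^{dm+o(n+m)}$ points.
\end{enumerate}
\end{lem}

\begin{proof}
The densities $dA_w\lambda^w/d\lambda_n$ have sum $1$. Each is at most $2^{-f(N-n)+o(N)}$ and vanishes outside $A_wE_N$. So (i) holds for $\lambda_n$-almost every $x$. It is a closed condition on $x$, so it holds on $E_n$.

For (ii), choose $k$ with $m\le\chi k\le m+o(n+m)$ such that $\diam A_wK<2^{-m}$ for all $w\in W_{n,n+k}$. The first bound follows from (i) and $\nu=\sum_{w\in\I^k}p_wA_w\nu$. The second follows from $\lambda_n=\sum_wA_w\lambda^w$ and Lemma \ref{lem:typ}(ii),(iii). Finally, distinct points of a $2^{-m}$-separated set use disjoint sets of words in (i). Their number is thus at most $2^{(h-f)k+o(n+m)}$.
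\end{proof}

\subsection{Construction of a minimizer}

\begin{proof}[Proof of Proposition \ref{prop:var}]
Let $P$ be ergodic. By Lemma \ref{lem:E}(ii), a maximal $2^{-m}$-separated subset of $E_0$ has at least $2^{dm-o(m)}$ points. The ball of radius $2^{-m}$ around each has $\nu$-mass at least $2^{-am-o(m)}$. Hence $\tau(q)\le qa-d$.

For the converse, let $\mathcal S_m$ be the set of words $w$ such that $\|A_w\|^2\ge2^m$ and no proper prefix has this property. Their lengths are $\Theta(m)$, and $\nu=\sum_{w\in\mathcal S_m}p_wA_w\nu$. Fix $i_0\in\I$, and let $x_0\in K$ be the fixed point of $A_{i_0}$. The limit defining $\tau(q)$ exists \cite[Proposition 2.4]{Usu25}. So by \eqref{eq:sing} and Minkowski's inequality, there is a length $n=\Theta(m)$ such that
\[
Z:=\sum_{I\in\D_m}z_I^q\ge2^{-\tau(q)m-o(m)},\qquad\text{where }z_I=\sum_{w\in\mathcal S_m\cap\I^n,\ A_wx_0\in I}p_w.
\]
Choose $I$ with probability $z_I^q/Z$. Then choose a word $w$ from the sum defining $z_I$ with probability $p_w/z_I$. Since $w$ determines $I$,
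\begin{equation}\label{eq:Z}
H(w)+(q-1)H(w\mid I)+q\,\mathbb E\log p_w=H(I)+q\,\mathbb E\log z_I=\log Z.
\end{equation}

Let $\omega$ equal $w$ in positions $1,\dots,n$ and $i_0$ elsewhere. Let $y_0$ be the left endpoint of $I$, and put $y_j=A_{\omega(0,j]}^{-1}y_0$. For $j\le n$,
\[
\dist(y_j,X_j)=O\big(2^{-m}\|A_{\omega(0,j]}\|^2\big)=O\big(\|A_{\omega(j,n]}\|^{-2}\big),
\]
which is exponentially small in $n-j$. Average the laws of $(\sigma^j\omega,y_j)$ over $0\le j<n$. Along a subsequence of $m$, these averages converge to the law of $(\omega,X_0)$ under some invariant measure $P$. The chain rule gives
\[
H(w)=\sum_{j<n}H(\omega_{j+1}\mid\omega_{\ge j+2}),\qquad H(w\mid I)=\sum_{j<n}H(\omega_{j+1}\mid\omega_{\le j},y_j).
\]
By concavity and upper semicontinuity, $h\ge\limsup H(w)/n$ and $f\ge\limsup H(w\mid I)/n$. Also $\ell=-\lim\mathbb E\log p_w/n$ and $\chi=\lim m/n$. Thus \eqref{eq:Z} yields
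\[
h+(q-1)f-q\ell+\tau(q)\chi\ge0.
\]
Each of $h,f,\ell,\chi$ is the integral of its values over the ergodic components of $P$. For the entropies, this holds because invariant sets are measurable with respect to $\omega_{\le0}$ modulo null sets. Some ergodic component therefore satisfies the last inequality, which says that $qa-d\le\tau(q)$.
\end{proof}

\section{Dimension zero and common fixed points}\label{sec:zero}

\begin{prop}\label{prop:zero}
Let $P$ be ergodic with $d=0$. Assume one of the following:
\begin{enumerate}
\item[(a)] $d^->0$;
\item[(b)] $\A$ is Diophantine, and $qa<\wh\tau(q)$ for some $q>1$.
\end{enumerate}
Then the law of $X_0$ has an atom, and every atom $x$ satisfies $\alpha(x)\le a$.
\end{prop}

Fix a typical set $\Omega$, and note that $f=h$. The assumptions (a) and (b) enter only through the next lemma.

\subsection{Typical products are spread out}

\begin{lem}\label{lem:spread}
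There are $c,C>0$ such that, for large $n$, every subset of $G$ of diameter at most $2^{-Cn}$ contains $A_w$ for at most $2^{(3h-c)n}$ words $w\in W_{n,4n}$.
\end{lem}

\begin{proof}
Assume (a), and fix $\xi\in K^-$. If $w,w'\in W_{n,4n}$ and $\|A_w-A_{w'}\|\le1$, then also $\|A_w^{-1}-A_{w'}^{-1}\|\le1$. Hence, for large $n$,
\[
\dist(A_w^{-1}\xi,A_{w'}^{-1}\xi)=O(\|A_w\|^{-1})\le2^{-\chi n}.
\]
For a given $w$, Lemma \ref{lem:typ}(ii) allows at most $2^{(3h-d^-\chi)n+o(n)}$ such words $w'$.

Assume (b), and take $qa<s<\wh\tau(q)$. If $C$ is large, the set contains at most one product $g$ of length $3n$. The definition of $\wh\tau$ gives $\mu^{*3n}(g)=O(\|g\|^{-2s/q})$. By Lemma \ref{lem:typ}(i), at most $2^{3(\ell-s\chi/q)n+o(n)}$ words of $W_{n,4n}$ have product $g$. This suffices, since $\ell-s\chi/q<\ell-a\chi=h$.
\end{proof}

\subsection{The first iteration}

\begin{lem}\label{lem:step0}
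There is $C'>0$ such that the following holds for all large $n$ and all $T\ge0$. If $E_n$ has a $2^{-T}$-separated subset with at least $2^{cn/16}$ points, then $E_{4n}$ has a $2^{-2T-C'n}$-separated subset with at least $2^{cn/4}$ points.
\end{lem}

\begin{proof}
Let $F$ be the given subset and $W=W_{n,4n}$. For $x\in F$, put $W(x)=\{w\in W:A_w^{-1}x\in E_{4n}\}$. Since $f=h$, Lemmas \ref{lem:typ}(ii) and \ref{lem:E}(i) give $|W|=2^{3hn+o(n)}$ and $|W(x)|\ge\delta|W|$, with $\delta=2^{-o(n)}$. By convexity,
\[
\sum_{x_1,x_2,x_3\in F}|W(x_1)\cap W(x_2)\cap W(x_3)|\ge\delta^3|F|^3|W|.
\]
Triples with a repeated point contribute at most $3|F|^2|W|$, which is negligible. So there are distinct $x_1,x_2,x_3\in F$ for which $W'=\bigcap_iW(x_i)$ has at least $2^{3hn-o(n)}$ elements.

Put $r=2^{-2T-C'n}$, and suppose that the conclusion fails. Then $E_{4n}$ is covered by at most $2^{cn/4}$ balls of radius $r$. Hence there is $W''\subset W'$ with $|W''|\ge2^{(3h-3c/4)n-o(n)}$ such that
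\[
\dist(A_w^{-1}x_i,A_{w'}^{-1}x_i)\le2r\qquad(w,w'\in W'',\ i=1,2,3).
\]
The matrix $\gamma=A_{w'}A_w^{-1}$ has norm $2^{O(n)}$ and moves each $x_i$ by at most $2^{O(n)}r$. By Lemma \ref{lem:quad}(i),(ii),
\[
\min_\pm\|A_{w'}\mp A_w\|\le2^{2T+O(n)}r\le2^{-Cn-1},
\]
provided $C'$ is large enough, independently of $T$. Lemma \ref{lem:spread} now gives $|W''|\le2\cdot2^{(3h-c)n}$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:zero}]
Suppose that the law of $X_0$ has no atom, and fix a large $n$. Then $E_n$ is infinite, so the hypothesis of Lemma \ref{lem:step0} holds for some finite $T_0$. Put $n_j=4^jn$. By induction, $E_{n_j}$ has a $2^{-T_j}$-separated subset with at least $2^{cn_j/16}$ points, where $T_{j+1}=2T_j+C'n_j$. We have $T_j\le2^jT_0+C'n_j$, so $T_j\le2C'n_j$ for large $j$. Since $d=0$, this contradicts Lemma \ref{lem:E}(ii).

Now let $x$ be an atom, and choose a new typical set $\Omega\subset\{X_0=x\}$. By ergodicity, $P(\Omega\cap\sigma^{-n}\Omega)\ge P(\Omega)^2/2$ for infinitely many $n$. On this intersection $A_{\omega(0,n]}x=x$. By Lemma \ref{lem:typ}(iii), at least $2^{hn-o(n)}$ words of $W_{0,n}$ therefore fix $x$. They contribute at least $2^{(h-\ell+s\chi)n-o(n)}$ to the series defining $\alpha(x)$. The series thus diverges for $s>(\ell-h)/\chi=a$.
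\end{proof}

\section{Positive dimension and linear subsystems}\label{sec:pos}

\begin{prop}\label{prop:pos}
Suppose that $\tau$ is differentiable at $q$ and that $\tau(q)<\min\{\wh\tau(q),q-1\}$. Let $P$ be a minimizer for $q$ with $d>0$. Then $d^-=0$, and the linear subsystems of $\A$ are not separated.
\end{prop}

We keep these assumptions throughout the section. By \eqref{eq:tangent}, Corollary \ref{cor:flat} applies. For a typical set $\Omega$ and $\eta>0$, define the set of \emph{approximate symmetries}
\[
S_n(\eta)=\{\gamma\in G:\ \|\gamma\|\le2^{\eta n},\ |\lambda_n\wedge\gamma\lambda_n|\ge2^{-\eta n}\}.
\]
It increases with $\eta$. The next three lemmas hold for any choice of $\Omega$.

\subsection{Counting approximate symmetries}

\begin{lem}\label{lem:few}
For all $c,C>0$ there is $\eta>0$ such that, for large $n$, every $2^{-Cn}$-separated subset of $S_n(\eta)$ has fewer than $2^{cn}$ elements.
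\end{lem}

\begin{proof}
Let $\eta<\min\{1,c/20\}$, and suppose that $\Gamma$ is such a subset with $|\Gamma|\ge2^{cn}$. Cover $\{\|\gamma\|\le2^{\eta n}\}$ by $O(2^{8\eta n})$ balls whose radius is a small multiple of $2^{-\eta n}$. We find $\gamma_0\in\Gamma$ such that $\gamma_0^{-1}\Gamma\cap\mathcal O$ has at least $2^{cn/2}$ elements. This set is $2^{-m}$-separated for $m=\lceil(C+1)n\rceil$. Let $\theta$ be the uniform measure on it. By Corollary \ref{cor:flat},
\begin{equation}\label{eq:flatuse}
\|(\theta.\nu)^{(m)}\|_q^q\le2^{-(\tau(q)+\varepsilon)m},
\end{equation}
where $\varepsilon>0$ does not depend on $\eta$.

For $\gamma\in\Gamma$ we have $\gamma\lambda_n(E_n)\ge2^{-\eta n}$. Hence $\theta.\lambda_n(\gamma_0^{-1}E_n)\ge2^{-\eta n}$. By Lemma \ref{lem:E}(ii), the set $\gamma_0^{-1}E_n$ meets at most $2^{dm+2\eta n+o(n)}$ intervals of $\D_m$. H\"older's inequality gives
\[
\|(\theta.\lambda_n)^{(m)}\|_q^q\ge2^{-(q-1)dm-3q\eta n-o(n)}.
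\]
The same lemma shows that, for fixed $R$ and every $y$,
\[
\lambda_n(B(y,R2^{-m}))\le2^{(a-d)m+o(n)}\,\nu(B(y,(R+1)2^{-m})).
\]
The elements of $\mathcal O$ are uniformly bi-Lipschitz. So the same comparison holds between $\theta.\lambda_n$ and $\theta.\nu$, with a larger constant in the radius on the right. It follows that
\[
\|(\theta.\nu)^{(m)}\|_q^q\ge2^{-q(a-d)m-(q-1)dm-3q\eta n-o(n)}=2^{-\tau(q)m-3q\eta n-o(n)}.
\]
This contradicts \eqref{eq:flatuse} if $3q\eta<\varepsilon$.
\end{proof}

On the other hand, the inequality $\tau(q)<\wh\tau(q)$ produces many distinct approximate symmetries. By Lemma \ref{lem:few} they must cluster.

\begin{lem}\label{lem:many}
There is $b>0$ with the following property. For all $C,\eta>0$ and all large $n$, there is $\Gamma\subset S_n(\eta)$ with $|\Gamma|\ge2^{bn}$ and $\diam\Gamma\le2^{-Cn}$. Moreover, $g_0\Gamma\subset\{A_w:w\in W_{0,n}\}$ for some product $g_0$ of length $n$.
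\end{lem}

\begin{proof}
Put $W=W_{0,n}$, and take $\beta=2^{-hn+o(n)}$ such that $\lambda^w\le\beta\lambda_n$ for all $w\in W$. For a product $g$ of a word in $W$, let $M(g)$ be the number of $w\in W$ with $A_w=g$, and put
\[
\rho_g=\frac1{\beta M(g)}\sum_{w\in W,\ A_w=g}\lambda^w\le\lambda_n.
\]
Call $g$ \emph{heavy} if $|\rho_g|\ge P(\Omega)/(2\beta|W|)$. This threshold is at least $2^{-o(n)}$. We have $\sum_g\beta M(g)|\rho_g|=P(\Omega)$, and the heavy elements give at least half of this sum. So they come from at least $2^{hn-o(n)}$ words, and their total $\mu^{*n}$-mass is at least $2^{(h-\ell)n-o(n)}$.

Take $\tau(q)<s<\wh\tau(q)$. The sum of $\mu^{*n}(g)^q$ over heavy $g$ is at most $2^{-s\chi n+o(n)}$. Also,
\[
q(h-\ell)+s\chi=(q-1)(d\chi+3b),\qquad\text{where }b=\frac{(s-\tau(q))\chi}{3(q-1)}.
\]
By H\"older's inequality, there are at least $2^{(d\chi+3b)n-o(n)}$ heavy elements.

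For each heavy $g$, the set $gK$ meets $E_0$. By Lemma \ref{lem:E}(ii), there are a ball $B$ of radius $2^{-\chi n+o(n)}$ and a set $\mathcal H$ of at least $2^{3bn-o(n)}$ heavy elements with $gK\subset B$ for $g\in\mathcal H$. By Lemma \ref{lem:typ}(iii), all the measures $g\rho_g$ with $g\in\mathcal H$ lie below a single measure $\zeta=2^{d\chi n+o(n)}\lambda_0|_B$. By Lemma \ref{lem:E}(ii), $|\zeta|\le2^{o(n)}$. Their densities $\phi_g$ with respect to $\zeta$ take values in $[0,1]$, so Cauchy--Schwarz gives
\[
\sum_{g,g'\in\mathcal H}|g\lambda_n\wedge g'\lambda_n|\ge\int\Big(\sum_g\phi_g\Big)^2d\zeta\ge2^{-o(n)}|\mathcal H|^2.
\]
Each term on the left is at most $1$. Hence, for some $g_0\in\mathcal H$, at least $2^{2bn}$ elements $g\in\mathcal H$ satisfy $|\lambda_n\wedge g_0^{-1}g\lambda_n|\ge2^{-o(n)}$.

By \eqref{eq:sing}, $\dist(v_g^+,v_{g_0}^+)\le2^{-\chi n+o(n)}$. In the singular bases, the entries of $g_0^{-1}g$ are bounded by $1$, $\|g\|/\|g_0\|$, $\|g_0\|/\|g\|$ and $\|g\|\|g_0\|\dist(v_g^+,v_{g_0}^+)$. So $\|g_0^{-1}g\|\le2^{o(n)}$.

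For every $\eta'>0$, these elements $g_0^{-1}g$ thus lie in $S_n(\eta')$ when $n$ is large. By Lemma \ref{lem:few}, they are covered by at most $2^{bn}$ balls of radius $2^{-(C+1)n}$. One of these balls gives $\Gamma$.
\end{proof}

\subsection{The second iteration}

\begin{lem}\label{lem:step}
Assume that $d^->0$. Put $c=\chi\min\{d,d^-\}/4$, and let $0<\eta\le c/4$. The following holds for all large $n$. Let $\Gamma\subset S_n(\eta)$ satisfy
\[
|\Gamma|\ge2^{4\eta n},\qquad\|\gamma_1\gamma_2^{-1}-1\|\le2^{-3\chi n}\quad(\gamma_1,\gamma_2\in\Gamma).
\]
Then there are distinct $\gamma_1,\gamma_2\in\Gamma$ and a set $\Gamma'\subset S_{4n}(\eta)$ with $|\Gamma'|\ge2^{4cn}$ such that, for $\delta=\|\gamma_1\gamma_2^{-1}-1\|$, the set $\Gamma'$ is $\delta/2$-separated and lies within $2^{4\chi n}\delta$ of $1$.
\end{lem}

\begin{proof}
We may take $\Gamma$ finite. Put $W=W_{n,4n}$.

\emph{Step 1: two elements that share itineraries.} For $\gamma\in\Gamma$ and $w\in W$, let $\phi_{\gamma,w}$ be the density of the absolutely continuous part of $\gamma^{-1}A_w\lambda^w$ with respect to $\lambda_n$. Then $\phi_\gamma=\sum_w\phi_{\gamma,w}$ is the corresponding density of $\gamma^{-1}\lambda_n$. We have
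\[
\int\phi_\gamma\,d\lambda_n\le1,\qquad\int\min\{1,\phi_\gamma\}\,d\lambda_n\ge2^{-\eta n},\qquad\phi_{\gamma,w}\le2^{-3fn+o(n)}\phi_\gamma.
\]
Equip $W\times\RP^1$ with the product of counting measure and $\lambda_n$. Define $\Phi_\gamma(w,z)=\phi_{\gamma,w}(z)$ if $\phi_\gamma(z)\le2^{\eta n+1}$, and $\Phi_\gamma(w,z)=0$ otherwise. By Markov's inequality,
\[
2^{-\eta n-1}\le\int\Phi_\gamma\le1,\qquad\Phi_\gamma\le2^{(\eta-3f)n+o(n)}.
\]

Fix $\gamma_0\in\Gamma$. If $\Phi_\gamma(w,z)>0$, then, up to a null set, $\gamma z\in A_wK$ and hence $\dist(\gamma_0z,A_wK)=O(2^{-3\chi n})$. By Lemma \ref{lem:typ}(ii), all the $\Phi_\gamma$ thus vanish outside one set of measure at most $2^{3fn+o(n)}$. Cauchy--Schwarz gives
\[
\sum_{\gamma_1,\gamma_2\in\Gamma}\int\min\{\Phi_{\gamma_1},\Phi_{\gamma_2}\}\ge2^{(3f-\eta)n-o(n)}\int\Big(\sum_\gamma\Phi_\gamma\Big)^2\ge2^{-3\eta n-o(n)}|\Gamma|^2.
\]
The diagonal terms contribute at most $|\Gamma|$, which is negligible. So some pair $\gamma_1\ne\gamma_2$ contributes at least $2^{-3\eta n-o(n)}$. Put $\gamma=\gamma_1\gamma_2^{-1}$ and $\gamma^w=A_w^{-1}\gamma A_w$. Pushing forward by $A_w^{-1}\gamma_1$, we obtain
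\[
\sum_{w\in W}|\lambda^w\wedge\gamma^w\lambda^w|\ge2^{-3\eta n-o(n)}.
\]

\emph{Step 2: many conjugates are approximate symmetries.} Since $\lambda^w\le2^{-3hn+o(n)}\lambda_{4n}$,
\[
\sum_{w\in W}|\lambda_{4n}\wedge\gamma^w\lambda_{4n}|\ge2^{(3h-3\eta)n-o(n)}.
\]
Each term is at most $1$, and $|W|\le2^{3hn+o(n)}$. So the set $W'$ of words whose term is at least $2^{-4\eta n}$ satisfies $|W'|\ge2^{(3h-3\eta)n-o(n)}$. Moreover,
\[
\|\gamma^w-1\|\le2^{3\chi n+o(n)}\delta\le2^{o(n)}.
\]
Hence, for $w\in W'$, the element $\gamma^w$ belongs to $S_{4n}(\eta)$ and lies within $2^{4\chi n}\delta$ of $1$.

\emph{Step 3: the conjugates are spread out.} By Lemma \ref{lem:quad}(i), $\|\gamma^\circ\|\ge\delta/2>0$. Put $V=\gamma^\circ/\|\gamma^\circ\|$. Discard from $W'$ the words with $|Q_V(v^+_{A_w})|<2^{-\chi n}$. By Lemma \ref{lem:quad}(iii), \eqref{eq:sing} and Lemma \ref{lem:typ}(ii), there are at most $2^{(3h-d\chi/2)n+o(n)}$ of them. Since $d\chi/2\ge2c>3\eta$, at least half of $W'$ remains.

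For a remaining word $w$, Lemma \ref{lem:quad}(iv) shows that $A_w^{-1}VA_w$ is within $O(1)$ of a rank one matrix with image $u^-_{A_w}$ and norm at least $2^{2\chi n-o(n)}$. Also,
\[
\gamma^w-\gamma^{w'}=\|\gamma^\circ\|\,\big(A_w^{-1}VA_w-A_{w'}^{-1}VA_{w'}\big).
\]
So if two remaining words satisfy $\|\gamma^w-\gamma^{w'}\|<\delta/2$, then $\dist(u^-_{A_w},u^-_{A_{w'}})\le2^{-2\chi n+o(n)}$. For a given $w$, by \eqref{eq:sing} and Lemma \ref{lem:typ}(ii), this happens for at most $2^{(3h-2d^-\chi)n+o(n)}$ words $w'$. As $2d^-\chi\ge8c$, a greedy choice gives a $\delta/2$-separated set of at least $2^{(8c-3\eta)n-o(n)}\ge2^{4cn}$ conjugates.
\end{proof}

\begin{proof}[Proof that $d^-=0$ in Proposition \ref{prop:pos}]
Suppose that $d^->0$. Take $b$ from Lemma \ref{lem:many} and $c$ from Lemma \ref{lem:step}. Choose $\eta\le\min\{1,b/4,c/4\}$ so small that Lemma \ref{lem:few} holds with the constants $c$ and $5\chi+1$. Fix a large $n$ and put $n_j=4^jn$.

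Lemma \ref{lem:many} with $C=3\chi+1$ gives a set to which Lemma \ref{lem:step} applies. We obtain $\delta_0>0$ and, for $j=1$, a set with the following properties:
\begin{equation}\label{eq:ind}
\begin{gathered}
\Gamma_j\subset S_{n_j}(\eta),\qquad|\Gamma_j|\ge2^{cn_j},\\
\Gamma_j\text{ is $\delta_{j-1}/2$-separated and lies within }2^{\chi n_j}\delta_{j-1}\text{ of }1.
\end{gathered}
\end{equation}
Suppose that \eqref{eq:ind} holds for some $j$. Lemma \ref{lem:few} forces $\delta_{j-1}\le2^{-5\chi n_j}$. So $\Gamma_j$ lies within $2^{-4\chi n_j}$ of $1$, and Lemma \ref{lem:step} applies to it. This gives \eqref{eq:ind} for $j+1$, with
\[
\delta_j=\|(\gamma_1-\gamma_2)\gamma_2^{-1}\|\ge\delta_{j-1}/4
\]
for some distinct $\gamma_1,\gamma_2\in\Gamma_j$. By induction, $4^{-j}\delta_0\le\delta_j\le2^{-5\chi4^{j+1}n}$ for all $j$. This is impossible.
\end{proof}

\subsection{Finding the linear subsystem}

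\begin{proof}[End of the proof of Proposition \ref{prop:pos}]
We have $d^-=0$ and $d>0$. By Proposition \ref{prop:zero}(a) for the reversed system, the law of $\xi_0$ has an atom $\xi\in K^-$. By ergodicity, the times $j$ with $\xi_j=\xi$ cut almost every $\omega$ into finite words, which we call \emph{excursions}. The product along each excursion fixes $\xi$.

Let $b$ be as in Lemma \ref{lem:many}; its proof shows that $b$ does not depend on $\Omega$. Choose $\varepsilon>0$ with $|\I|^{3\varepsilon}<2^b$. Choose $L$ so that, with probability greater than $1-\varepsilon$, position $1$ lies in an excursion of length at most $L$. By the theorems of Birkhoff and Egorov, there is a typical set $\Omega\subset\{\xi_0=\xi\}$ with the following property. For all large $n$ and all $\omega\in\Omega$, at most $\varepsilon n$ of the positions $1,\dots,n$ lie in excursions longer than $L$.

Each word of $W_{0,n}$ has the form $wv$, where $w$ is a concatenation of excursions and $|v|\le\varepsilon n+L$. The eigenvalue of $A_w$ on $\xi$ is determined by the concatenation of the long excursions in $w$ and by the multiplicities of the short ones. So the pair consisting of $v$ and this eigenvalue takes at most $n^{O(1)}|\I|^{2\varepsilon n}<2^{bn}$ values.

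Let $C$ be arbitrary, and take $\Gamma$ and $g_0$ from Lemma \ref{lem:many}. Two distinct elements of $g_0\Gamma$ give the same pair. Write them as $A_wA_v$ and $A_{w'}A_v$. Then $|w|=|w'|\le n$, the matrices $A_w$ and $A_{w'}$ have the same eigenvalue on $\xi$, and
\[
0<\|A_w-A_{w'}\|\le\|g_0\|\,\|A_v\|\,2^{-Cn}\le\big(\max_i\|A_i\|\big)^{2n}2^{-Cn}.
\]
This holds for every $C$ and all large $n$. So the condition of Definition \ref{dfn:lin} fails at $\xi$.
\end{proof}

\section{Proof of the main theorem}\label{sec:end}

\begin{proof}[Proof of Theorems \ref{thm:main} and \ref{thm:nosep}]
By Lemma \ref{lem:upper}, the set
\[
\mathcal J=\big\{q>1:\tau(q)<\min\{\wh\tau(q),q-1\}\big\}
\]
is open, and all the asserted formulas hold outside it. Suppose that $\mathcal J$ is non-empty. Let $q\in\mathcal J$ be a point where $\tau$ is differentiable; such points are dense in $\mathcal J$. Let $P$ be a minimizer for $q$.

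We claim that $d=0$. If the linear subsystems are separated, in particular if $\A$ is Diophantine, this follows from Proposition \ref{prop:pos}. Suppose instead that $\alpha_\infty<\alpha_\infty^-$. Proposition \ref{prop:var} for the inverse family gives $\alpha_\infty^-\le a^-$. By \eqref{eq:ad},
\[
\alpha_\infty^-\le d^-+a-d\le d^-+\tau(q)/q\le d^-+\alpha_\infty.
\]
So $d^->0$, and Proposition \ref{prop:pos} again gives $d=0$.

It follows that $\tau(q)=qa$ and $\tau(q')\le q'a$ for all $q'>1$. Since $\tau(q')/q'$ is non-decreasing, $a=\alpha_\infty$. By continuity, $\tau(q)=\alpha_\infty q$ on all of $\mathcal J$. This proves Theorem \ref{thm:nosep}(i).

If $\A$ is Diophantine, then assumption (b) of Proposition \ref{prop:zero} holds. If $\alpha_\infty<\alpha_\infty^-$, then assumption (a) holds. In both cases we obtain $x\in K$ with
\[
\alpha(x)\le a=\alpha_\infty\le\alpha_*\le\alpha(x).
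\]
This proves Theorem \ref{thm:main} and Theorem \ref{thm:nosep}(ii).
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:main}]
Here $\wh\tau=\wt\tau$, and the formula for $\alpha_\infty$ follows from \eqref{eq:main}. The ratio $\wt\tau(q)/q$ is the critical value of $s$ for the series $\sum_w(p_w\|A_w\|^{2s})^q$, so it is non-decreasing. It is positive and analytic \cite[Proposition 1.5]{Usu25}, and it tends to $0$ as $q\to1$. Hence $\min\{\wt\tau(q),q-1\}/q$ increases strictly from $0$ to $\min\{1,\wt\alpha\}$. The criterion for case (II), and the values of $\alpha$ and $q_0$, now follow from Theorem \ref{thm:main}.

In case (II), take $x$ with $\alpha(x)=\alpha_*<\wt\alpha$. Then $R_x$ is non-empty. For any word $w$ and any $s<\wt\tau(q)/q$, convergence of the above series along the powers of $w$ gives $p_w\varrho(A_w)^{2s}<1$. If $R_x$ had only one element, \eqref{eq:return} would therefore give $\alpha(x)\ge\wt\alpha$. So $R_x$ contains two words $w\ne w'$. Neither is a prefix of the other, so $ww'\ne w'w$. As $\A$ is strongly Diophantine, $A_w$ and $A_{w'}$ do not commute.
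\end{proof}

\end{document}
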